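\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{On smoothness of the Bergman kernel without Condition R}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bergman projection, smoothing properties, Condition A, Condition R}
\subjclass[2020]{Primary 32A25; Secondary 32W05}

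\begin{abstract}
We construct a smoothly bounded pseudoconvex domain $\Omega\subset\C^2$ whose Bergman kernel is smooth on $\overline\Omega\times\Omega$, but which fails Condition R. Its Bergman projection even sends every Gevrey function to a function smooth up to the boundary. Thus Condition A of Bell and Ligocka does not imply Condition R, already in the lowest possible dimension. The domain is a perforated worm, and its regularity at a given frequency is governed by the binary digits of the fluxes through the holes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a smoothly bounded pseudoconvex domain, with Bergman projection $P_\Omega:L^2(\Omega)\to A^2(\Omega)$ and Bergman kernel $K_\Omega$. We write $H^s(\Omega)$ for the $L^2$ Sobolev spaces. Two regularity conditions arose in the study of biholomorphic maps:
\begin{itemize}
\item \emph{Condition A} \cite{BL80}: $K_\Omega(\cdot,p)\in C^\infty(\overline\Omega)$ for every $p\in\Omega$;
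\item \emph{Condition R} \cite{Bel81}: $P_\Omega$ maps $C^\infty(\overline\Omega)$ into itself.
\end{itemize}
The first is a smoothing property, since it says that $P_\Omega$ takes point masses to smooth functions. Bell and Boas \cite{BB81} proved that Condition R is equivalent to Condition A together with bounds on the derivatives of $K_\Omega(\cdot,p)$ by negative powers of the boundary distance of $p$. It is natural to ask whether these bounds are automatic.

The same issue arises for the smoothing of conjugate holomorphic functions $f\in L^2(\Omega)$. Under Condition R, $P_\Omega(fg)\in C^\infty(\overline\Omega)$ for all $g\in C^\infty(\overline\Omega)$, by Herbig, McNeal and Straube \cite{HMS14}. Without it, Thuc \cite{Thu19} obtained $P_\Omega(fg)\in H^s(\Omega)$ for $s$ below half the hyperconvexity index. Condition R does fail on the worm domains \cite{DF77}, by Christ's theorem \cite{Chr96}, which builds on work of Barrett \cite{Bar92}. We know of no published example that separates it from Condition A. Both conditions always hold for $n=1$. Our result separates them for $n=2$.

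\begin{theorem}\label{main}
For every $s>1/2$ there is a smoothly bounded pseudoconvex domain $\Omega\subset\C^2$ with the following properties.
\begin{enumerate}
\item[(a)] $K_\Omega\in C^\infty(\overline\Omega\times\Omega)$. Moreover $P_\Omega\phi\in C^\infty(\overline\Omega)$ whenever $\phi$ is of some Gevrey class near $\overline\Omega$.
\item[(b)] There is $g\in C^\infty(\overline\Omega)$ such that $P_\Omega g\notin H^s(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Hence Condition R cannot be tested on compactly supported, real analytic or Gevrey data. In particular it cannot be replaced by Condition A in the smoothing theorem of \cite{HMS14}. Our method does not reach $s\le1/2$, and it does not decide whether proper holomorphic maps extend smoothly without Condition R.
\end{remark}

The boundary of $\Omega$ has a Levi flat part over an annulus, and one turn around the annulus doubles the frequency of a function. This is the mechanism of the worm. We make the Levi form positive over small holes in the annulus. Waves passing on opposite sides of a hole then acquire different phases. Where the binary digits of the fluxes through the holes are random, these waves cancel and little is passed on to higher frequencies. Along a block of zero digits there is no cancellation. Gevrey data are damped before they reach such a block, whereas a smooth function can inject energy at its beginning.

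The relevance of this Aharonov--Bohm effect to the $\bar\partial$-Neumann problem was shown by Christ and Fu \cite{CF05}. See \cite{WYZ26,Yua26} for recent counterexamples concerning compactness. Our two regimes are modelled on Erd\H os's two theorems on Bernoulli convolutions \cite{Erd39,Erd40}, and the counting in Section~\ref{sec:damp} is a variant of the Erd\H os--Kahane argument \cite{Erd40,Kah71}.

The domains are defined in Section~\ref{sec:dom}. Section~\ref{sec:red} transfers the problem to the boundary and states the two main propositions. After preparations in Section~\ref{sec:op}, they are proved in Sections~\ref{sec:res} and~\ref{sec:damp}. The last section combines them.

\section{Construction of the domains}\label{sec:dom}

We may assume $s<1$. Put $\sigma=(s-\frac12)/4$ and $\ell=\log2$. Fix an integer multiple $\Theta\ge2\pi/\sigma$ of $\ell$, and put $\nu=1/(10\Theta)$. We work in $(\C/\ell\Z)\times\C$, which is identified with $\C^*\times\C$ by $(\zeta,w)\mapsto(e^{2\pi i\zeta/\ell},w)$. By the transformation law of the Bergman projection, this does not affect Theorem~\ref{main}. Write
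\[
\zeta=t+i\theta,\qquad x+iy=e^{i\theta}w,\qquad \psi=\theta^2/\Theta^2+|w|^2 .
\]

Let $\chi(u)=\exp(A_0u-u^{-1/3})$ for $u>0$ and $\chi(u)=0$ for $u\le 0$. We take $A_0$ so large that $\chi(1)\ge10$, $\chi'\ge\chi$ and $\chi''\ge\Theta^2\chi'$. Let $\gamma$ be a smooth convex function that vanishes for $u\le0$, equals $\exp(-u^{-1/3})$ for small $u>0$, and has $\gamma'=1$ on $[1,\infty)$.

For $j\ge1$, divide $[0,\ell]\times[-2\Theta,2\Theta]$ into square \emph{cells} of side $2^{-j}\ell$, and divide each cell into $j^2$ equal \emph{squares}. We say that they have \emph{generation} $j$. Enumerate the squares of all generations, and let $\zeta_i$ be their centres.

Let $G\ge0$ be the function on $\C/\ell\Z$ obtained by multiplying $e^{-\sigma t}\log(1/|\zeta|)$ by a cutoff equal to $1$ near $0$ and supported in $|\zeta|<1/4$. Off the pole, $\Delta(e^{\sigma t}G)\le C_0e^{\sigma t}$. Choose $\varepsilon_i>0$, and then $r_i>0$ less than a quarter of the side of the $i$-th square, so that
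\begin{equation}\label{holes}
C_0\sum\varepsilon_i\le\frac{\sigma^2}8,\qquad \sum\varepsilon_iG(-\zeta_i)\le\frac14,\qquad \varepsilon_iG>1\ \text{ on }|\zeta|\le r_i .
\end{equation}

With $a_m=1+2\pi im/\ell$, and the upper sign for $m\ge0$, the distribution
\[
\Gamma=\operatorname{Re}\frac{2\pi}{\ell}\sum_{m\in\Z}\frac{e^{a_m(t\pm i|\theta|)}}{\pm2ia_m}
\]
satisfies $\Gamma(\zeta+\ell)=2\Gamma(\zeta)$ and $\Delta\Gamma=2\pi\sum_l2^l\delta_{l\ell}$. For a parameter $R\in[1,2]$ put
\begin{equation}\label{Phi}
\Phi_i(\zeta)=\Gamma(\zeta-\zeta_i)+\sum_{l\in\Z}2^l\gamma\Bigl(\log\frac{r_i}{|\zeta-\zeta_i-l\ell|}-R\Bigr).
\end{equation}
The logarithmic poles cancel. So $\Phi_i$ is smooth and subharmonic, $e^{-t}\Phi_i$ is $\ell$-periodic, and $\Delta\Phi_i$ consists of a mass $2\pi2^l$ in each disc $|\zeta-\zeta_i-l\ell|<r_i$.

Let $\varepsilon_0>0$ be small, depending only on $s$ and the choices of $\Theta$ and $\chi$. Choose $c_i\in(0,1)$ with
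\[
\sum_i\sqrt{c_i}\,\sup_R\|e^{-t}\Phi_i\|_{C^{i+2}(|\theta|\le2\Theta)}\le\varepsilon_0 .
\]
Given \emph{fluxes} $\mu_i\in[0,c_i]$, define $\Phi=\sum\mu_i\Phi_i$, $\varphi=e^{-t}\Phi$, and
\[
\rho=\varphi(\zeta)-y+\chi(\psi-R),\qquad \Omega=\Omega_{\mu,R}=\{\psi<3,\ \rho<0\}.
\]
These defining functions form a bounded set in $C^\infty$.

\begin{lemma}\label{levi}
$\Omega$ is a smoothly bounded pseudoconvex domain, and its Levi form is at least $c\,\chi(\psi-R)$, where $c>0$ is independent of $\mu$ and $R$.
\end{lemma}

\begin{proof}
We have $\rho>0$ on $\psi=3$. If $\varphi=0$, then $\rho$ is a convex function of $(\theta,x,y)$ which is negative somewhere, so $\Omega$ is connected and $d\rho\ne0$ on $\partial\Omega$. This persists for small $\varepsilon_0$.

Put $\rho_1=\varphi-y$. The function $e^t\rho_1=\Phi-\operatorname{Im}(e^\zeta w)$ is plurisubharmonic, and $\rho_1\le0$ on $\partial\Omega$. Hence the complex Hessian satisfies $\mathcal L_{\rho_1}(Y)\ge-|Y_1||\partial\rho_1(Y)|$ there. For complex tangential $Y$ we have $\partial\rho_1(Y)=-\chi'\partial\psi(Y)$, and so
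\[
\mathcal L_\rho(Y)\ge\chi'\mathcal L_\psi(Y)+\chi''|\partial\psi(Y)|^2-\chi'|Y_1||\partial\psi(Y)|\ge\tfrac12\chi'\mathcal L_\psi(Y).\qedhere
\]
\end{proof}

\section{Reduction to the boundary}\label{sec:red}

Write $M=\partial\Omega$ and $P=P_\Omega$. For a small fixed $s_0>0$, the implicit function theorem gives a part of $M$ which is a graph $w=w(\zeta,x)$ over $\{\theta^2/\Theta^2+x^2<R+2s_0\}$ and contains $M\cap\{\psi\le R\}$. We use $(\zeta,x)$ as coordinates there and put
\[
\cK=\{\theta^2/\Theta^2+x^2\le R+s_0\},\qquad \bar L=\partial_{\bar\zeta}-(w_{\bar\zeta}/w_x)\partial_x .
\]
Thus $\bar L$ is the tangential Cauchy--Riemann operator. Let $L$ be its conjugate, $\|\cdot\|_{(r)}$ the norm of $L^2_\zeta H^r_x$, and $\Pi_\tau$ the projection onto $x$-frequencies $\ge\tau$. The data to be smoothed are
\[
\mathcal F=\{\phi\in C_0^\infty(\{\psi<4\}):\ \|\phi\|_{C^m}\le2^{m^2}\text{ for all }m\}.
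\]

Our functions will depend on a large parameter $\lambda$. A quantity is \emph{negligible} if it is $O(\lambda^{-m})$ for every $m$. A function is \emph{tempered} if each of its $C^m$ norms is bounded by a power of $\lambda$. By interpolation, a tempered function that is negligible in $L^2$ is negligible with all its derivatives. A tempered $h\in C_0^\infty(\cK)$ has \emph{high frequency} if $h-\Pi_{\lambda/4}h$ is negligible in $L^2$. Except in Lemma~\ref{test}, constants are uniform in $\mu$, $R$ and $\phi\in\mathcal F$.

For $h\in C_0^\infty(\cK)$ and $(\zeta,w')\in\Omega$ define
\[
\cC h(\zeta,w')=\frac1{2\pi i}\int\frac{h(\zeta,x)\,w_x(\zeta,x)}{w(\zeta,x)-w'}\,dx,\qquad \cB h=\partial_w\cC h .
\]

\begin{lemma}\label{cauchy}
\begin{enumerate}
\item[(a)] We have $\bar\partial\cC h=\cC(\bar Lh)\,d\bar\zeta$, and
\[
\|\cC h\|_{C^m(\overline\Omega)}\le C_m\|h\|_{C^{m+1}},\qquad\|\cB h\|_{L^2(\Omega)}\le C\|h\|_{(1/2)} .
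\]
\item[(b)] If $h$ has high frequency, then $h-\cC h$ is negligible in every $C^m(M)$, and $\langle\cB h,\phi\rangle$ is negligible for $\phi\in\mathcal F$.
\item[(c)] If $h=LV$ with $V\in C_0^\infty(\cK)$, and $r\in C^\infty(\overline\Omega)$ extends $(h-\cC h)|_M$, then $P\cB h=-P(r_w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel is $\partial_x\log(w(\zeta,x)-w')$. Integration by parts gives the formula for $\bar\partial\cC h$. It also expresses $\partial_\zeta\cC h$ and $\partial_w\cC h$ as $\cC$ applied to first derivatives of $h$. So the $C^m$ estimate follows from the elementary case $m=0$. For the last estimate, extend $h(\zeta,\cdot)$ to a function in $H^1(\C)$, and use the Cauchy--Pompeiu formula and the $L^2$ boundedness of the Beurling transform.

(b) By Plemelj's formula, $\cC h|_M$ is $\Pi_0h$ plus an integral in $x$ with smooth kernel near $\cK$. Away from $\cK$ only a smooth kernel occurs. This gives the first assertion. For the second, write $\phi=\partial_w\phi_1$ with $\phi_1$ smooth. By Stokes' theorem on the fibres $\zeta=\mathrm{const}$, $\langle\cB h,\phi\rangle$ is a constant times $\int\!\!\int\cC h\,d\bar\phi_1\,dt\,d\theta$, the inner integral being over the boundary of the fibre. Here $\cC h$ may be replaced by $h$, and the result is negligible.

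(c) Extend $V$ smoothly so that $V_w=0$ on $M$. This is possible because $\rho_w\neq0$ on $\cK$. Then $h=V_\zeta$ on $M$, and
\[
\cB h+r_w=\partial_w(\cC h+r-V_\zeta)+\partial_\zeta V_w .
\]
Both differentiated functions vanish on $M$, so the right side is orthogonal to $A^2(\Omega)$.
\end{proof}

We use two standard theorems. On a bounded pseudoconvex domain, $\bar\partial u=f$ can be solved for closed $(0,1)$-forms $f$ with $\|u\|_{L^2}\le C\|f\|_{L^2}$, where $C$ depends only on the diameter \cite{Hor65}. If the boundary is smooth, then for each $k$ there is a solution with $\|u\|_{H^k}\le C_{\Omega,k}\|f\|_{H^k}$ \cite{Koh73}.

\begin{lemma}\label{test}
Suppose $P:H^k(\Omega)\to H^s(\Omega)$ is bounded for some $k\ge1$. If $V,e_1,e_2\in C_0^\infty(\cK)$, $h=LV$ and $\bar Lh=e_1+e_2$, then for $\tau\ge1$
\[
\|\Pi_\tau h\|_{(0)}\le C\tau^{-s-\frac12}\bigl(\|e_1\|_{C^{k+2}}+\|h-\cC h\|_{C^{k+1}(M)}\bigr)+C\|e_2\|_{(1/2)} .
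\]
\end{lemma}

\begin{proof}
The forms $\cB e_i\,d\bar\zeta$ are closed, since their coefficients are holomorphic in $w$. Solve $\bar\partial u_i=\cB e_i\,d\bar\zeta$, in $H^k$ for $i=1$ and in $L^2$ for $i=2$. Then $\cB h=f_1+f_2$, where
\[
f_1=u_1-Pu_1-P(r_w),\qquad f_2=u_2-Pu_2 .
\]
The norm $\|f_1\|_{H^s}$ is controlled by the bracket in the statement, and $\|f_2\|_{L^2}\le C\|e_2\|_{(1/2)}$. The trace of $f_1$ is controlled in $H^{s-1/2}$. Since $f_2$ is holomorphic in $w$, Stokes' theorem on the fibres bounds the $(-1/2)$-norm of its trace near $\cK$ by $C\|f_2\|_{L^2}$. The lemma follows from $h_x=w_x(f_1+f_2)+(r|_M)_x$.
\end{proof}

The next two propositions describe the effect of a block of zero digits and of a block of random digits. The digit in position $m$ is the coefficient of $2^{-m}$.

\begin{proposition}\label{res}
For every $k\ge1$ there is an integer $N_k\ge2$ with the following property. Let $I$ be a finite set of indices, and let $n$ be sufficiently large, depending on $k$ and $I$. Suppose $0\le\mu_i-\mu_i'\le2^{-N_kn}$ for all $i$, where
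\[
\mu_i'\in2^{-n}\Z\ \text{ and }\ \mu_i'\ge2^{-n/10}\quad(i\in I),\qquad\mu_i'=0\quad(i\notin I).
\]
Then, outside a set of $R$ of measure at most $2^{-k}$ which depends only on $\mu'$ and $n$, there are $V,h,e_1,e_2,\tau$ as in Lemma~\ref{test} with $\|h-\cC h\|_{C^{k+1}(M)}\le1$ and
\[
\|\Pi_\tau h\|_{(0)}\ge k\tau^{-s-\frac12}\bigl(\|e_1\|_{C^{k+2}}+1\bigr)+k\|e_2\|_{(1/2)} .
\]
\end{proposition}

The \emph{periodization} of a compactly supported function $a$ of $(\zeta,x)\in\C\times\mathbb R$ is $\sum_la(\zeta+l\ell,x)$. Fix a smooth cutoff $\vartheta_*$, a function of $t$ and of $\theta^2/\Theta^2+x^2-R$, which equals $1$ near $\{0\le t\le\ell,\ \theta^2/\Theta^2+x^2\le R\}$ and is supported in $|t|<1$ over the interior of $\cK$. Let $g_{\tau,\omega}$ be the periodization of
\[
\vartheta_*\exp\bigl(i\tau e^tx+i\operatorname{Re}(\bar\omega\zeta)\bigr),\qquad|\omega|\le C_1\tau .
\]
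Here $C_1$ is fixed so that, in the coordinates $(\zeta,e^tx)$, the characteristic covectors of $\bar L$ over the support of $\vartheta_*$ satisfy $|\omega|<C_1|\tau|$.

\begin{proposition}\label{damp}
Let $S\ge3$, let $j$ be sufficiently large depending on $S$, and let $n$ be sufficiently large depending on $S$ and $j$. Choose the digits in positions $n,\dots,3n$ of the fluxes of generation $j$ by independent fair coins. Keep $R$ and all other digits fixed, in such a way that always $\mu_i\le c_i$. Then with probability at least $1-2^{-n}$,
\[
|\langle\cB g_{\tau,\omega},P\phi\rangle|\le2^{-S^2n}
\]
for all $\phi\in\mathcal F$, $2^{3n}\le\tau\le2^{Sn}$ and $|\omega|\le C_1\tau$.
\end{proposition}

\section{The boundary operator at high frequency}\label{sec:op}

We lift to $\zeta\in\C$. Given a constant $N'$, put
\begin{gather*}
\Lambda=\lambda e^t,\qquad X=\Lambda x,\qquad Z=\partial_X-i,\qquad T'=N'\log\lambda,\\
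\kappa=\lambda^{1/100},\qquad\kappa_0=\log^{100}\lambda,\qquad\eta=\log^{-2}\lambda .
\end{gather*}
The variable $\zeta$ ranges over $B=\{-3<t<T'+3,\ |\theta|<2\Theta\}$. Unmarked norms and integrals now refer to $dt\,d\theta\,dX$. In the holomorphic coordinate $X+iY=\lambda e^\zeta w$, we write the boundary as $Y=\Xi(\zeta)+Q(\zeta,X)$ in one of two ways.

\emph{Case I.} $\Xi=\lambda\Phi$ and $Q=\Lambda\chi(\psi-R)$, with $\psi$ evaluated on $M$.

\emph{Case II.} The fluxes vanish outside a fixed finite set $I$ and are at least $\lambda^{-1/10}$ on $I$. We take $\Xi=\lambda\sum\mu_i\Gamma(\zeta-\zeta_i)$ and move the $\gamma$-terms of \eqref{Phi} into $Q$. Off the lifted centres, $\Xi$ is harmonic. Constants may depend on $I$.

In both cases we add $\lambda\gamma(-t-R)+\lambda\gamma(t-T'-R)$ to $Q$, which changes nothing for $-1\le t\le T'+1$. We set $Q=+\infty$ where it is undefined.

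Consider the divergence free fields
\[
\nabla_t=\partial_t+\Xi_\theta\partial_X,\qquad\nabla_\theta=\partial_\theta-\Xi_t\partial_X ,
\]
and put $\nabla^2=\nabla_t^2+\nabla_\theta^2$. They commute with $\partial_X$, and $[\nabla_t,\nabla_\theta]=-\Delta\Xi\,\partial_X$. In the coordinates $(\zeta,x)$ they do not depend on $\lambda$. Where $\Xi=\lambda\Phi$, they are $O(\varepsilon_0)$-close in $C^1$ to $\partial_t-x\partial_x$ and $\partial_\theta$. Put $\psi^0=\theta^2/\Theta^2+x^2+(\Xi/\Lambda)^2$. In Case I it follows that
\begin{equation}\label{subh}
\nabla^2\psi^0\ge\Theta^{-2}\quad\text{on }\{\psi^0\le3\}.
\end{equation}

\begin{lemma}\label{Q}
For large $\lambda$, on $\{Q\le7\kappa\}$ every argument of $\chi$ or $\gamma$ occurring in $Q$ is at most $8\log^{-3}\lambda$, and
\[
|\nabla^\alpha\partial_x^mQ|\le C_{\alpha,m}(Q+1)\log^{4(|\alpha|+m)}\lambda,\qquad\nabla^2Q\ge Q .
\]
\end{lemma}

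\begin{proof}
Each term of $Q$ is $\chi(u)$ or $\gamma(u)$ times a factor between $c\lambda^{9/10}$ and $C\lambda^{N'+1}$. This gives the first assertion. The second follows from $|\gamma^{(m)}|\le C\gamma\log^{4m}(1/\gamma)$ near $0$, and the same bound for $\chi$.

In the $\gamma$-terms, $u$ is harmonic with gradient bounded below, and $\gamma''/\gamma\to\infty$ as $u\to0$. For the remaining term, note that $Q/\Lambda$ tends to $0$ with all derivatives on our set. So $\nabla^2\psi\ge c>0$ there, as in \eqref{subh}, and
\[
\nabla^2(\Lambda\chi)=\Lambda\bigl(\chi''|\nabla\psi|^2+2\chi'\nabla_t\psi+\chi'\nabla^2\psi+\chi\bigr)\ge\Lambda\chi ,
\]
because $\chi'/\chi''\to0$ as $u\to0$.
\end{proof}

Let $\beta$ be a smooth decreasing function equal to $1$ on $(-\infty,-\frac12]$ and to $0$ on $[0,\infty)$. Write $\beta_c=\beta(Q/\kappa-c)$, and define
\begin{gather*}
A=\beta_5\,(\nabla_\theta Q,-\nabla_tQ),\qquad q=\beta_5\nabla^2Q+(1-\beta_5)\kappa\ge\min(Q,\kappa),\\
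\cH=-(\nabla+iA)^2+\Delta\Xi+q .
\end{gather*}
Let $\cH_0$ be the operator defined in the same way with $\kappa_0$ in place of $\kappa$.

Put $D=\frac12(\nabla_t-i\nabla_\theta)$ and $b=iDQ/(1-iQ_X)$. Since $L$ annihilates $X-iY$, we have $L=D+b\,\partial_X$. Therefore $L=L_0+L_1$ and $\bar L=L_0'+L_1'$, where
\[
L_0=D-DQ,\quad L_0'=\bar D+\bar DQ,\quad L_1=b(Z-Q_X),\quad L_1'=\bar b(Z+Q_X).
\]
On $\{Q\le4\kappa\}$, expansion gives $-4L_0'L_0=\cH-i\Delta\Xi\,Z$. Hence, on that set,
\begin{equation}\label{split}
-4\bar LL=\cH+\cE,\qquad\cE=-i\Delta\Xi\,Z-4(L_0'L_1+L_1'L_0+L_1'L_1).
\end{equation}
Every term of $\cE$ contains $Z$ or an $X$-derivative of $Q$. Note that $\partial_X=\Lambda^{-1}\partial_x$. Integrating $\theta\,\nabla_\theta|a|^2$ by parts gives
\begin{equation}\label{poinc}
\|a\|\le4\Theta\|(\nabla+iA)a\|
\end{equation}
for compactly supported $a$.

Let $p_u=(\zeta_u,X_u)$ be the diffusion generated by $\nabla^2$, stopped on $\partial B$. Its projection $\zeta_u$ is a planar Brownian motion, so it never hits the centres. The increment $X_u-X_0$ does not depend on $X_0$. Put
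\[
W_u=\exp\Bigl(i\int_0^uA\circ d\zeta-\int_0^u(\Delta\Xi+q)\Bigr),\qquad|W_u|\le1 .
\]
By It\^o's formula, $W_ua(p_u)+\int_0^uW\,\cH a$ is a local martingale. The inverse of $\cH$ with Dirichlet condition on $\partial B$ is given by the Feynman--Kac--It\^o formula $\cH^{-1}f=\E\int W_uf(p_u)\,du$, see \cite{Sim79}. In particular $\sup|\cH^{-1}f|\le C\sup|f|$. We put $\cG=\beta_3\cH^{-1}$.

\begin{lemma}\label{decay}
Let $\varkappa\in\{\kappa_0,\kappa\}$ and $0<c<c'\le6$. Suppose $f$ is bounded by a power of $\lambda$ and is negligible on $\{Q\ge c\varkappa\}$. Then $\cH^{-1}f$ is negligible on $\{Q\ge c'\varkappa\}$. For the conclusion at a given point, $f$ need only be negligible there within distance $\eta$ in $\zeta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Q}, the layer $c\varkappa\le Q\le c'\varkappa$ has width at least $\log^{-5}\lambda$ in $(\zeta,x)$, and the diffusion has bounded coefficients in it. Start a path in $\{Q\ge c'\varkappa\}$. Except with negligible probability, it stays in $\{Q\ge c\varkappa\}$, and $\zeta$ moves by less than $\eta$, until the time $\log^{-50}\lambda$. At that time it has been stopped or $|W|\le\exp(-c''\log^{50}\lambda)$, with $c''>0$. Now use the martingale.
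\end{proof}

We call a tempered function $a$ \emph{slowly varying} if $\|Z^ma\|\le C_m\lambda^{C-m/2}$ for all $m$. Up to a negligible error, its $x$-frequencies over $\zeta$ lie in $[0.9\Lambda,1.1\Lambda]$. These intervals are disjoint for distinct lifts of a point. If $a$ is supported over $\cK$ and in $0\le t\le T'$, then its periodization $V$ has high frequency, and so has $LV$. For any $e$ with such support, interpolation between the $(0)$- and $(1)$-norms on each lift gives
\begin{equation}\label{half}
\|\text{periodization of }e\|_{(1/2)}\le C\log\lambda\,(\|e\|+\|Ze\|).
\end{equation}
Finally, $\vartheta(t)$ denotes a cutoff with bounded derivatives, supported in $(0,T')$ and equal to $1$ on $[1,T'-1]$.

\section{Proof of Proposition~\ref{res}}\label{sec:res}

Assume first that $\mu=\mu'$. We use Case II, with
\[
\lambda=2^{n+5},\quad N=\lceil(k+6)/\sigma\rceil,\quad N'=\lceil(2N+3)/\nu\rceil,\quad T=N\log\lambda .
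\]
The fields $\nabla_t,\nabla_\theta$ commute off the centres. Their leaves cover the punctured rectangle, and $\nabla^2$ is the Laplacian on each leaf.

Let $H$ be a multivalued holomorphic function with $\operatorname{Im}H=\Xi$. Its periods in $B$ are integer combinations of the numbers $2\pi\lambda2^l\mu_i$ with $l\ge-5$, so they lie in $2\pi\Z$. Thus $\mathbf e=\exp(i(X-\operatorname{Re}H))$ is single valued, and $\nabla\mathbf e=0$, $Z\mathbf e=0$. This is the only use of the condition $\mu_i\in2^{-n}\Z$.

\subsection*{A positive model}
Let $D_R$ be the open set where $\psi^0<R$, $-R<t<T'+R$, and $|\zeta-\zeta_i-l\ell|>r_ie^{-R}$ for all $i\in I$ and $l\in\Z$. It increases with $R$, while the leaves do not depend on $R$. By Lemma~\ref{Q},
\[
D_R\subset\{Q=0\},\qquad\{Q\le7\kappa\}\subset D_{R+\eta/2}.
\]
Let $G_R$ be the Dirichlet Green operator of $-\nabla^2$ on the leaves of $D_R$. Put
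\[
F=e^{-(k+3)t},\qquad v_R=G_RF,\qquad v^*=v_{R+\eta},\qquad\|a\|_T=\|e^{-(t-T)^2}a\| .
\]
The paths act on $X$ by translations. So Minkowski's inequality and the barrier $e^{-\nu t}\cos2\nu\theta$ give
\begin{equation}\label{upper}
\|v_R(\zeta,\cdot)\|_{L^2(dX)}\le C\lambda^{1/2}e^{-\nu t},
\end{equation}
and the same holds for $v^*$. We claim that
\begin{equation}\label{lower}
\|v_R\|_T\ge c\,\lambda^{-N(\frac12+3\sigma)} .
\end{equation}

For $|\theta|\le\pi/\sigma$ and a small $\varepsilon>0$ consider
\[
U_0=\cos^2(\sigma\theta/2)-2(x^2+\varepsilon^2)^{\sigma/2}-\sum_{i\in I}\varepsilon_iG(\zeta-\zeta_i).
\]
By \eqref{holes}, the set $\{U_0\ge0\}$ avoids the discs $|\zeta-\zeta_i-l\ell|\le r_i$, $i\in I$. On it we have $\Xi=\lambda\Phi$, $|x|\le1/2$, $|\theta|<\pi/\sigma$ and $\psi^0\le3/4$. For the unperturbed fields $\partial_t-x\partial_x$ and $\partial_\theta$ one computes
\[
e^{-\sigma t}\nabla^2(e^{\sigma t}U_0)\ge\sigma^2/2-4\sigma\varepsilon^\sigma-\sigma^2/8 .
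\]
The $G$-terms depend only on $\zeta$ and are unaffected by the perturbation. So, if $\varepsilon$ and then $\varepsilon_0$ are small, $e^{\sigma t}U_0$ is leafwise subharmonic on $\{U_0\ge0\}$. Also $U_0\ge1/2$ at $(\zeta,x)=(0,0)$.

Hence $U=(e^{\sigma t}U_0-1)_+^3$, extended by zero, is $C^2$, leafwise subharmonic and not identically zero. It vanishes for $t\le0$. Let $U_T$ be its product with a cutoff in $t$ that passes from $1$ to $0$ on $[T,T+1]$. Then $U_T$ has compact support in $D_R$, and
\[
c\lambda\le\int FU_T=-\int v_R\nabla^2U_T\le Ce^{3\sigma T}\int_{T\le t\le T+1}v_R .
\]
This part of $D_R$ has measure $O(\lambda^{N+1})$, so \eqref{lower} follows from the Cauchy--Schwarz inequality.

The function $\log\|v_R\|_T$ is increasing in $R$. By \eqref{upper} and \eqref{lower} it varies by $O(\log\lambda)$ on $[1,2]$. Therefore, outside a set of $R$ of measure $O(\eta\log\lambda)=o(1)$, we have $\|v^*\|_T^2\le\frac54\|v_R\|_T^2$. Fix such an $R$. Since $v^*\ge v_R\ge0$,
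\begin{equation}\label{goodR}
\|v^*-v_R\|_T\le\tfrac12\|v_R\|_T .
\end{equation}

\subsection*{An approximate solution}
Let $\cS$ be the class of smooth functions $a$ that are supported in $\{Q\le3\kappa\}$, are negligible with all derivatives on $\{Q\ge c\kappa\}$ for each $c>1$, and satisfy
\[
|\nabla^\alpha Z^ma|\le C_{\alpha,m}\kappa^{2|\alpha|}\lambda^{-m/2}v^*+\text{negligible}.
\]
By Lemma~\ref{Q}, $L_0$ and $L_0'$ map $\cS$ into $\kappa^2\cS$, while $L_1$ and $L_1'$ map it into $\kappa^2\lambda^{-1/2}\cS$. Thus $\cE\cS\subset\kappa^4\lambda^{-1/2}\cS$.

\begin{lemma}\label{param}
If $f\in\cS$, then $\cG f\in\kappa\cS$, and $\cH\cG f-f$ is negligible with all derivatives.
\end{lemma}

\begin{proof}
Write $G^*=G_{R+\eta}$. We need three facts.

First, let $f_1$ be polynomially bounded, supported in $\{Q\le5\kappa\}$, and negligible on $\{Q\ge c\kappa\}$ for each $c>1$. By Lemma~\ref{decay}, $\cH^{-1}f_1$ is negligible on the same sets. Stopping the path on $\partial D_{R+\eta}$ gives
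\begin{equation}\label{dia}
|\cH^{-1}f_1|\le G^*|f_1|+\text{negligible}.
\end{equation}

Second, $G^*v^*=\E\int uF(p_u)\,du$, the integral running up to the exit time. This time has exponential tails, so $G^*v^*\le\kappa v^*+\text{negligible}$.

Third, each point of $\{Q\le6\kappa\}$ is the centre of a leaf disc of radius $c\eta$ in $D_{R+\eta}$. Decompose $v^*$ there into a nonnegative harmonic function and the potential of $F$. It follows that $v^*\ge c\eta^2F$ at the centre, and that the values of $v^*$ on the half disc are comparable.

Now $a_m=Z^m\cH^{-1}f$ satisfies
\[
\cH a_m=Z^mf-\sum_{l=1}^m\binom ml(\partial_X^l\cH)\,a_{m-l},
\]
as one justifies by difference quotients. Here $\partial_X^l\cH$ has order one, is supported in $\{Q\le5\kappa\}$, and has coefficients which are $O(\kappa^3\lambda^{-l})$ together with their leafwise derivatives. We prove the bounds defining $\kappa\cS$ on $\{Q\le6\kappa\}$ by induction on $m$. The induction hypothesis bounds $\nabla^\alpha$ of the right side by $C\kappa^{2|\alpha|}\lambda^{-m/2}v^*$, up to a negligible error. The first two facts then give $|a_m|\le C\kappa\lambda^{-m/2}v^*$, up to a negligible error. On leaf discs of radius $\kappa^{-2}$ the rescaled operator $\cH$ has bounded coefficients. Interior elliptic estimates and the third fact now give the bounds on $\nabla^\alpha a_m$, and their negligibility where $Q\ge c\kappa$, $c>1$. So multiplication by $\beta_3$ causes a negligible error.
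\end{proof}

Take $f=\beta_1F\mathbf e$, which lies in $\kappa\cS$ by the third fact. For a large fixed $J$ put
\[
a_0=\cG f,\qquad a=\sum_{m<J}(-\cG\cE)^ma_0 .
\]
Each factor $\cG\cE$ gains $\kappa^5\lambda^{-1/2}$. Thus $a\in\kappa^2\cS$, both $a-a_0$ and $L_1a$ lie in $\lambda^{-1/3}\cS$, and
\begin{equation}\label{quasi}
(\cH+\cE)a-f\in\lambda^{1-2J/5}\cS .
\end{equation}

By \eqref{dia}, $|a_0|\le v^*$ up to a negligible error. On $D_R$, both $\bar{\mathbf e}a_0-v_R$ and $v^*-v_R$ are leafwise harmonic. Stopping the path on $\partial D_R$, we get $|\bar{\mathbf e}a_0-v_R|\le v^*-v_R$ up to a negligible error. With \eqref{goodR} this gives $\|a\|_T\ge\frac13\|v_R\|_T$.

The function $E=\exp(-(\bar\zeta-T)^2)$ commutes with $L_0$. Since $4\|L_0(Ea)\|^2=\langle\cH(Ea),Ea\rangle$, \eqref{poinc} yields $\|L_0a\|_T\ge c\|a\|_T$. The term $L_1a$ is of lower order, and the weight is negligible for $|t-T|>\log\lambda$. Hence
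\[
\|La\|_{L^2(|t-T|\le\log\lambda)}\ge c\,\lambda^{-N(\frac12+3\sigma)} .
\]
Let $V$ be the periodization of $\vartheta a$, and put $h=LV$ and $\tau=\lambda^N/2$. In the range just considered $\lambda^N\le\Lambda\le\lambda^{N+2}$, and $dx=dX/\Lambda$. Distinct lifts have disjoint frequencies, up to negligible errors. Therefore
\begin{equation}\label{output}
\|\Pi_\tau h\|_{(0)}\ge c\,\lambda^{-1-N(1+3\sigma)} .
\end{equation}

Let $e_2$ be the periodization of the part of $[\bar LL,\vartheta]a$ in $t\ge T'-1$, and let $e_1=\bar Lh-e_2$. The commutator lies in $\kappa^4\cS$, so \eqref{half} and \eqref{upper} give
\[
\|e_2\|_{(1/2)}\le\lambda^{1-\nu N'}\le\lambda^{-2-2N}.
\]
The function $e_1$ comes from $\vartheta f$, from the commutator in $t\le1$, and from \eqref{quasi}. A derivative costs at most $C\Lambda$, and $\Lambda^{k+2}F=\lambda^{k+2}e^{-t}$. So $\|e_1\|_{C^{k+2}}\le\lambda^{k+3}$ if $J$ is large. Since $s+\frac12=1+4\sigma$ and $N\sigma\ge k+6$, the right side of \eqref{output} exceeds both $\tau^{-s-1/2}\lambda^{k+3}$ and $\|e_2\|_{(1/2)}$ by a factor $c\lambda$. With Lemma~\ref{cauchy}(b), this proves the proposition for $\mu=\mu'$.

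For general $\mu$ we keep the same $V$ and $e_2$ as functions of $(\zeta,x)$. Since $\mu_i-\mu_i'\le\sqrt{c_i}\,2^{-N_kn/2}$, the coefficients of $L$ change by $O(2^{-N_kn/2})$ in $C^{k+4}$. The norm $\|V\|_{C^{k+4}}$ is bounded by a power of $\lambda$ that depends only on $k$. So all the estimates persist if $N_k$ is large, and $LV$ still has high frequency. \qed

\section{Proof of Proposition~\ref{damp}}\label{sec:damp}

We use Case I, with $\lambda\in[2^n,2^{n+1})$. The heart of the proof is the following lemma.

\begin{lemma}\label{barrier}
Fix $N'$, $J\geq 1$, $S'$, and the bounds implicit in ``slowly varying''. If $j$ is large and then $n$ is large, the following holds with probability at least $1-2^{-n}$. Let $n\ell/2+3\le t_0\le n\ell$, and let $f$ be slowly varying and supported in $\{Q\le3\kappa,\ t\ge t_0\}$. Then
\[
|\cG f|\le\lambda^{-S'}\quad\text{for }t\le t_0-n\ell/(2J).
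\]
\end{lemma}

\begin{proof}
In this proof $W$ is the weight of $\cH_0$. The constants in Steps 1 and 2 do not depend on $N'$, $J$, $S'$ or $j$, once $\lambda$ is large.

\emph{Step 1: transfer operators.} Let $\Sigma_l=\{l\ell\le t\le(l+1)\ell\}$, where $3\le l\le n$. Choose a level uniformly in $[(l+20)\ell,(l+21)\ell]$, independently of the path. Let $\mathfrak t$ be the first time at which the coordinate $t$ reaches that level. Put
\[
\cT_lv=\E\,[W_{\mathfrak t}\,v(p_{\mathfrak t})],
\]
where paths that meet $\partial B$ first contribute zero. The function $\cT_lv$ is annihilated by $\cH_0$ in $t<(l+20)\ell$.

Regard $\cT_l$ as an operator from functions on $\Sigma_{l+20}$ to functions on $\{|t-l\ell|\le2\}$. It is a contraction in $L^\infty$. It is bounded in $L^1$, because $\zeta_{\mathfrak t}$ has bounded density and the paths act on $X$ by translations. By interpolation, each $L^\infty$ bound below gives an $L^2$ bound by its square root.

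Suppose a path starts in $\{\psi^0\ge R-\delta\}$, and let $\sqrt\eta\le d\le1$. At the first time when $\zeta$ has moved by $d$,
\begin{equation}\label{wall}
\E|W|\le C(\delta+\eta)/d^2 .
\end{equation}
Indeed, by \eqref{subh} the path reaches $\{\psi^0\ge R+\eta\}$ in mean time $O(\delta+\eta)$. So it has moved by $d/2$ before then with probability $O((\delta+\eta)/d^2)$. In that set $Q\ge7\kappa$, and the weight becomes negligible as in Lemma~\ref{decay}.

Let $\cT_l(h)$ be the conjugate of $\cT_l$ by the translation $X\mapsto X+\lambda2^lh$. We claim that for a fixed $\epsilon>0$,
\begin{equation}\label{holder}
\|\cT_l(h)-\cT_l\|_{L^2\to L^2}\le C|h|^\epsilon .
\end{equation}
Let $0<h<1$, and compare the weights of a path and of its translate. The probability that $t$ reaches $l\ell-\frac12\log(1/h)$ before the path leaves $B$ is $O(h^{\nu/2})$. Until then, the $x$-coordinates of the two paths differ by $O(h^{1/2})$. We estimate the mean difference of the weights on the remaining paths in two ways.

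By Lemma~\ref{Q} and the It\^o isometry, it is at most $C\kappa_0^2h^{1/2}$. On the other hand, the weights agree until the path enters $\{\psi^0\ge R-Ch^{1/2}\}$. Take $d=(h^{1/2}+\eta)^{1/3}$. The random level is within $d$ of the point of entry with probability $O(d)$. Otherwise \eqref{wall} applies to both paths. So the mean difference is also at most $Cd$. Since $\kappa_0^2=\eta^{-100}$, we obtain \eqref{holder} by using the first bound for $h\le\eta^{400}$ and the second for larger $h$.

On $\Sigma_l$, call $\lambda2^l\xi$ the \emph{normalized frequency} of $e^{i\xi X}$. A Littlewood--Paley decomposition of the bounded H\"older function $h\mapsto\cT_l(h)$ gives
\begin{equation}\label{LP}
\cT_l=\sum_{m\ge0}\cT_{l,m},\qquad\|\cT_{l,m}\|\le C2^{-\epsilon m}.
\end{equation}
Here $\cT_{l,m}$ changes $\lambda2^l\xi$ by at most $2^{m+1}$. It is the integral of $\cT_l(h)$ against a kernel of bounded $L^1$ norm.

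\emph{Step 2: active frequencies.} Consider a square of generation $j$, with side $d$. For $d/4\le r\le d/2$, let $2\pi\mathfrak m(r)$ be the mass of $\Delta\Phi$ in the concentric disc of radius $r$. For large $j$ we have $\mathfrak m(r)\le1/200$. Call the square \emph{active} for an integer $\varsigma$ if
\[
\operatorname{dist}(\varsigma\,\mathfrak m(r),\Z)\ge1/100
\]
for at least half of these $r$. Call $\varsigma$ \emph{active} if every cell of generation $j$ contains a square active for $\varsigma$. Let $E_\varsigma$ be the projection in $L^2(\Sigma_l)$ onto normalized frequencies in $[\varsigma,\varsigma+1)$. We claim that for active $\varsigma$ and large $\lambda$,
\begin{equation}\label{active}
\|E_\varsigma\cT_{l,m}\|\le\delta_j,\qquad\text{where }\delta_j\to0\text{ as }j\to\infty .
\end{equation}

At normalized frequency $\varsigma'\in[\varsigma,\varsigma+1)$, $\nabla$ is a unitary connection in the $\zeta$-plane. Its holonomy around the above circle, translated to $\Sigma_l$, is $\exp(\pm2\pi i\varsigma'\mathfrak m(r))$. Hence $\int|v|^2\le Cd^2\int|\nabla v|^2$ on half of the circles of an active square. These circles fill a fraction $c/j^2$ of the cell. Poincar\'e's inequality for $|v|$ on each cell, followed by Plancherel's theorem, gives
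\[
\|E_\varsigma v\|_{L^2(\Sigma_l)}\le Cj2^{-j}\|\nabla v\|_{L^2(\Sigma_l)} .
\]
Let $\vartheta_\delta$ be a cutoff supported in $\{\psi^0<R\}$, equal to $1$ on $\{\psi^0\le R-\delta\}$, with gradient $O(1/\delta)$. Near $\Sigma_l$ we have $A=0$ on its support. Caccioppoli's inequality therefore gives $\|\nabla(\vartheta_\delta\cT_lv)\|_{L^2(\Sigma_l)}\le C\delta^{-1}\|v\|$. By \eqref{wall}, $\|(1-\vartheta_\delta)\cT_l\|\le C(\delta+\eta)^{1/2}$. The choice $\delta=2^{-j/2}$ makes $E_\varsigma\cT_l$ small. Since $E_\varsigma$ commutes with translations, \eqref{active} follows.

\emph{Step 3: probability.} Let $\varsigma_0,\dots,\varsigma_{p-1}$ be given integers with $2^{b_i-1}\le\varsigma_i\le2^{b_i+2}$, where $b_i=b_0+20i\in[n,2n]$. We claim that
\begin{equation}\label{prob}
\mathbb P(\text{at least half of the }\varsigma_i\text{ are not active})\le2^p\bigl(C4^j2^{-j^2}\bigr)^{p/2}.
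\end{equation}
For a square with flux $\mu_*$, the function $\mathfrak m(r)-\mu_*$ involves only other generations, so it is not random. Two sets, each containing more than half of the radii, must meet. Hence, if the square is not active for $\varsigma_i$, then $\varsigma_i\mu_*$ is within $1/50$ of a nonrandom point of $\mathbb R/\Z$. After truncating $\mu_*$ at position $b_i+20$, the same holds with $1/40$.

Changing the digit in position $b_i+3$ moves $\varsigma_i\mu_*$ by an amount between $1/16$ and $1/2$. So this last event has probability at most $1/2$, given the digits up to position $b_i$. Different squares are independent. Thus any prescribed set of $a$ pairs (square, $i$) consists of inactive pairs with probability at most $2^{-a}$. There are $C4^j$ cells with $j^2$ squares each, and \eqref{prob} follows by a union bound.

\emph{Step 4: counting.} Put $l_0=\lceil t_0/\ell-n/(2J)\rceil$, $l_i=l_0+20i$ and $p=\lfloor n/(50J)\rfloor$. Let $v=\beta(Q/\kappa_0-3)\cH^{-1}f$. It is slowly varying, by the energy estimate \eqref{energy} below. By Lemma~\ref{decay}, both $v-\cG f$ and $\cH_0v$ are negligible in $t\le t_0-1$. Hence $v=\cT_{l_i}v$ on $\Sigma_{l_i}$ for $i<p$, up to a negligible error. Let $\Pi$ be the projection onto $0.9\le\xi\le1.1$. Since $C^p$ is at most a power of $\lambda$,
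\[
v|_{\Sigma_{l_0}}=\Pi\cT_{l_0}\Pi\cT_{l_1}\cdots\Pi\cT_{l_{p-1}}\Pi\,\bigl(v|_{\Sigma_{l_p}}\bigr)+\text{negligible}.
\]

Expand each factor by \eqref{LP}. The terms with $\sum m_i>S_1n$ have total norm at most $C^p2^{-\epsilon S_1n/2}$. Choose $S_1$ so that this is below any prescribed power of $\lambda$.

In the other terms, insert $\sum_\varsigma E_\varsigma$ on each $\Sigma_{l_i}$. A resulting product vanishes unless
\[
2^{n+l_i-1}\le\varsigma_i\le2^{n+l_i+2},\qquad|\varsigma_i-2^{-20}\varsigma_{i+1}|\le2^{m_i+2}.
\]
The number of such choices of $l_0$, $(m_i)$ and $(\varsigma_i)$ is at most $2^{S_2n}$, where $S_2$ depends only on $S_1$. This list depends neither on the fluxes nor on $\lambda\in[2^n,2^{n+1})$. If $j$ is large, \eqref{prob} shows that, with probability at least $1-2^{-n}$, every listed sequence has at least $p/2$ active terms with $i<p$. By \eqref{active}, these products then have total norm at most $2^{S_2n}C^p\delta_j^{p/2}$. For large $j$ this is again below any prescribed power of $\lambda$.

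So $v$ is that small in $L^2(\Sigma_{l_0})$. By interpolation we get $|v|\le\lambda^{-S'-1}$ on $\Sigma_{l_0}$. The martingale extends the bound to $t\le l_0\ell$, up to a negligible error.
\end{proof}

For $e\in C_0^\infty(\cK)$, let $u_e$ be the $L^2$-minimal solution of $\bar\partial u=\cB e\,d\bar\zeta$, and put $\cV(e)=\langle u_e,\phi\rangle$. By Lemma~\ref{cauchy},
\begin{equation}\label{V}
|\cV(e)|\le C\|e\|_{(1/2)},\qquad\cV(\bar Lh)=\langle\cB h,\phi\rangle-\langle\cB h,P\phi\rangle .
\end{equation}
In particular $\cV(\bar LLV)$ is negligible whenever $LV$ has high frequency. It remains to bound $\cV(\bar Lg_{\tau,\omega})$. We first dispose of the strictly pseudoconvex region.

\begin{lemma}\label{strict}
Let $\epsilon>0$ and $\lambda\le\tau\le\lambda^S$. Let $e$ be tempered and supported in a fixed compact subset of the interior of $\cK$, within $\{\chi(\psi-R)\ge\tau^{\epsilon-1}\}$. Suppose that, up to a negligible error, its frequencies in $(\zeta,x)$ lie in $\tau$ times a fixed compact set on which the $x$-frequency is positive. Then $\cV(e)$ is negligible.
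\end{lemma}

\begin{proof}
Write $\cV=\langle\cdot,v\rangle$, where $v$ is a distribution of bounded order. Take nested microlocal cutoffs $B_m=\vartheta_m\pi_m(-i\partial/\tau)\vartheta_m$, with $B_0^*e-e$ negligible and $\vartheta_m$ supported in $\{\chi\ge\frac12\tau^{\epsilon-1}\}$. As in Lemma~\ref{Q}, the derivatives of $\vartheta_m$ can be bounded by powers of $\log\tau$. All inequalities below are in $L^2(dt\,d\theta\,dx)$ and hold up to negligible errors.

Let $u=B_mv$. The commutator $[\bar L,L]$ is $i\partial_x$ times a positive multiple of the Levi form. Integration by parts, Lemma~\ref{levi} and the sharp G\aa rding inequality give
\[
\|\bar Lu\|^2+\tau^\epsilon\|u\|^2\le C\|Lu\|^2 .
\]
Next, $\cV(\bar LLB_m^*u)$ is negligible. The commutator $[\bar LL,B_m^*]$ is a combination of $L$, $\bar L$ and $1$, whose operator coefficients have norm $O(\log^C\tau)$ and are microsupported where $B_{m+1}=1$. Hence
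\[
\|Lu\|^2\le C\log^C\!\tau\;\|B_{m+1}v\|\,\bigl(\|Lu\|+\|\bar Lu\|+\|u\|\bigr).
\]
So $\|B_mv\|\le\tau^{-\epsilon/3}\|B_{m+1}v\|$, and we iterate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{damp}]
Write $\tau=\lambda2^{l_*}$ with $\lambda\in[2^n,2^{n+1})$, so that $2n\le l_*\le Sn$. Then $\bar Lg_{\tau,\omega}$ is the periodization of a function $f_*$ supported in $|t-l_*\ell|<1$, with $|Z^mf_*|\le C_m\tau^{1-m}$. By Lemma~\ref{strict}, with $\epsilon=1/(200S)$, the part $(1-\beta_1)f_*$ contributes negligibly to $\cV$. Put
\[
f=\beta_1f_*,\qquad a_i=(-\cG\cE)^i\cG f,\qquad a=\sum_{i<J}a_i .
\]

Define the energy norms
\[
\en{a}^2=\|(\nabla+iA)a\|^2+\int(\Delta\Xi+q)|a|^2,\qquad\en{a}_m=\sum_{i\le m}\lambda^{i/2}\en{e^{\nu t}Z^ia}.
\]
Let $\en{\cdot}_m^*$ be formed in the same way from the dual norm. By \eqref{poinc} and $4\Theta\nu<1$, the operator $e^{\nu t}\cH e^{-\nu t}$ is coercive. The form $\partial_X^l\cH$ has norm $O(\kappa^3\lambda^{-l})$. Hence
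\begin{equation}\label{energy}
\en{\cH^{-1}f}_m\le C_m\en{f}_m^* .
\end{equation}
Since $\cH$ is elliptic in $\zeta$ with tempered coefficients, $\cG$ preserves slowly varying functions. The terms of $\cE$ in \eqref{split}, including $\Delta\Xi\,Z$, are bounded from the energy space to its dual, and
\[
\en{\cG\cE a}_m\le C_m\lambda^{-2/5}\en{a}_{m+2},\qquad\text{so}\qquad\en{a_i}_m\le C_{i,m}\lambda^{3S+1-2i/5}.
\]

Let $V$ be the periodization of $\vartheta a$. By Lemma~\ref{decay}, the cutoffs $\beta_3$ cause negligible errors. So, up to such errors, $-4\bar LLV$ is the periodization of
\[
f+\vartheta\,\cE a_{J-1}-4[\bar LL,\vartheta]a .
\]
We make the last two terms $O(\lambda^{-2S^2})$ in the norm on the right of \eqref{half}. For the commutator in $t\ge T'-1$, this follows from the weight $e^{\nu t}$ once $N'>S$ is large. For $\cE a_{J-1}$ it follows by then taking $J$ large. Both choices depend only on $S$.

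There remains the commutator in $t\le1$. We apply Lemma~\ref{barrier}, with $4J$ in place of $J$, to show inductively that $a_i$ is small on
\[
t\le n\ell\bigl(1-(i+1)/(4J)\bigr).
\]
For $a_0$ this holds because $f$ vanishes for $t\le n\ell$. For the inductive step, split $\cE a_i$ by a cutoff in $t$. One part is supported where $a_i$ is already small, and it stays small under $\cG$. The other part is handled by Lemma~\ref{barrier}. Derivatives are recovered by interpolation with the tempered bounds, which do not depend on $j$. There are only $J$ steps. So if $S'$, and hence $j$, is large enough, the commutator has the required size.

Since $\cV(\bar LLV)$ is negligible, \eqref{half} and \eqref{V} give $|\cV(\bar Lg_{\tau,\omega})|\le\lambda^{1-2S^2}$. The term $\langle\cB g_{\tau,\omega},\phi\rangle$ is negligible by Lemma~\ref{cauchy}(b). The proposition follows from \eqref{V}.
\end{proof}

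\section{Proof of Theorem~\ref{main}}

\begin{proof}
Put $S_k=20kN_k$, and choose generations $j_1<j_2<\cdots$ so that Proposition~\ref{damp} applies to $(S_k,j_k)$. Let $I_k$ be the set of indices of generations $j_1,\dots,j_k$. Choose integers $m_1<n_1<m_2<n_2<\cdots$ inductively, subject to these conditions:
\begin{itemize}
\item $m_k>N_{k-1}n_{k-1}$ if $k>1$, and $2^{1-m_k}\le c_i$ for all $i$ of generation $j_k$;
\item $n_k>10m_k$, and Proposition~\ref{res} applies to $(k,I_k,n_k)$;
\item Proposition~\ref{damp} applies to $(S_k,j_k,n)$ for all $n\ge\lfloor n_k/3\rfloor$.
\end{itemize}
A flux of generation $j_k$ has its first nonzero digit in position $m_k$. Its digits in the blocks $(n_l,N_ln_l]$, $l\ge k$, are zero. All its other later digits are independent fair coins. The fluxes of the remaining generations are zero. Choose $R$ uniformly in $[1,2]$, independently.

Truncation at position $n_k$ gives fluxes $\mu'$ as required in Proposition~\ref{res}. By the Borel--Cantelli lemma, almost surely the following holds for all large $k$: the conclusion of Proposition~\ref{res} is valid for $(k,I_k,n_k)$, and that of Proposition~\ref{damp} is valid for $(S_k,j_k,n)$ whenever $n\ge\lfloor n_k/3\rfloor$ and $[n,3n]$ meets no zero block. Fix such $\mu$ and $R$, and let $\Omega=\Omega_{\mu,R}$.

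(b) Suppose $P$ maps $C^\infty(\overline\Omega)$ into $H^s(\Omega)$. By the closed graph theorem it is bounded from some $H^{k_0}(\Omega)$ to $H^s(\Omega)$. Lemma~\ref{test} for $k_0$ then contradicts Proposition~\ref{res} for large $k$.

(a) Let $\phi\in\mathcal F$, and let $\tau=2^u$ with $n_k\le u\le n_{k+1}$ and $k$ large. If $u\le4N_kn_k$, take $n=\lfloor n_k/3\rfloor$. Otherwise take $n=\lfloor u/3\rfloor$. In both cases $[n,3n]$ meets no zero block, and $3n\le u\le S_kn$. Hence
\[
|\langle\cB g_{\tau,\omega},P\phi\rangle|\le\tau^{-S_k}\qquad(|\omega|\le C_1\tau),
\]
and $S_k\to\infty$. Let $f$ be the distributional boundary value of $P\phi$. By Stokes' theorem on the fibres and Lemma~\ref{cauchy}(b), the pairing above is a constant times $\int g_{\tau,\omega}\,\overline{w_xf}\,dt\,d\theta\,dx$, up to $O(\tau^{-\infty})$. So, where $\vartheta_*=1$, the wave front set of $f$ misses the cone $|\omega|<C_1\tau$.

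On the other hand, $\bar Lf=0$, and $f$ is the boundary value of a holomorphic function. So its wave front set lies in that cone. Thus $f$ is smooth near $M\cap\{\psi\le R\}$. The rest of $M$ is strictly pseudoconvex by Lemma~\ref{levi}, and $P\phi$ is smooth there by Kohn's local regularity theorem, see \cite{Str10}. Hence $P\phi\in C^\infty(\overline\Omega)$.

A Gevrey function near $\overline\Omega$ becomes a constant multiple of an element of $\mathcal F$ after multiplication by a Gevrey cutoff. This proves the second assertion of (a). By the closed graph theorem, $P$ is continuous from the Banach space spanned by $\mathcal F$ into $C^\infty(\overline\Omega)$. Finally, $K_\Omega(\cdot,p)=P\phi_p$, where $\phi_p$ is a small radial Gevrey bump of integral one centred at $p$. Locally $\phi_p$ depends smoothly on $p$ in that Banach space. Therefore $K_\Omega\in C^\infty(\overline\Omega\times\Omega)$.
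\end{proof}

\end{document}
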